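\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\dual}{{\scriptscriptstyle\vee}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\KKK}{{\mathcal K}}
\newcommand{\LLL}{{\mathcal L}}
\newcommand{\QQQ}{{\mathcal Q}}
\newcommand{\kb}{{\bar k}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\qf}[1]{\langle #1\rangle}

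\title[Zero-cycles on Fano threefolds of degree 14]
{Zero-cycles on Fano threefolds \\ of degree 14 and descent of curves \\
on the cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Fano threefold $V$ of degree 14 over a field $k$ of characteristic 0
is determined by its associated cubic threefold $X$ and by a Galois
invariant class $\xi$ of curves of degree 2 on $X_\kb$. It is proved
that $V$ has a point of odd degree if and only if $\xi$ is represented
by a cycle defined over $k$, and if and only if an explicit 3-fold
Pfister form over $k(X)$ is hyperbolic. The link between these
conditions is a birational model of the symmetric square of $V$ as a
quadric bundle over $X$. As applications, weak approximation for
zero-cycles is obtained for all such $V$ over number fields, and a
complex cubic threefold is shown to have a universal cycle of
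codimension 2 exactly when the generic $V$ associated to it has a point
of odd degree.
\end{abstract}

\maketitle

\section*{Introduction}

Iliev and Markushevich proved in \cite{IM} that the instanton bundles
of charge 2 coming from elliptic quintics on a complex cubic threefold
$X$ are separated by their Abel--Jacobi invariants. They concluded that
the Fano threefolds $V_{14}$ with the same periods as $X$ are
birationally parametrized by the intermediate Jacobian of $X$. Druel
\cite{D}, Beauville \cite{B} and Kuznetsov \cite{Ku} made this
description biregular. Thus a $V_{14}$ is the same thing as a pair
$(X,\xi)$, where $\xi$ is a rational equivalence class of curves of
degree 2 on $X$ which is not the sum of two lines.

Over $\CC$, the class $\xi$ has no effect on the birational type, since
every $V_{14}$ is birational to its cubic. This changes over a
nonclosed field, for instance over the function field of a fiber of the
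period map. It follows from a recent theorem of Alexeev--Schreieder
\cite{AS} that the cubic $X$ always has a rational point, whereas $V$
may have no point of odd degree. The torsors under the intermediate
Jacobian, which govern rationality in the work of Benoist--Wittenberg
\cite{BW} and Kuznetsov--Prokhorov \cite{KP}, do not detect this,
because all of them are trivial for $V_{14}$ (see \ref{remarks}).

We show that the obstruction is the descent of $\xi$ itself. The
threefold $V$ has a point of odd degree if and only if $\xi$ is the
class of a cycle defined over the ground field (Theorem \ref{main}).
Moreover, both properties are equivalent to the hyperbolicity of one
3-fold Pfister form $\varphi$ over the function field of $X$. To write
it down, one represents $V$ as the variety of common isotropic lines of
five hermitian forms in three variables over a quaternion algebra. Then
$X$ parametrizes the degenerate forms in their span, and $\varphi$
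comes from the generic degenerate form.

The main geometric ingredient is a smooth bundle $\QQQ\lra X$ of
3-dimensional quadrics, birational to the symmetric square of $V$
(Sect.~2). Its construction adapts the correspondence of
Beauville--Donagi \cite{BD} between pairs of points of a K3 surface and
lines on a Pfaffian cubic fourfold. The pullback of $\xi$ to $\QQQ$
always descends, and the class to which it descends restricts, on the
generic fiber, to the torsion cycle studied by Karpenko \cite{Ka}. This
relates $\xi$ to $\varphi$ (Sect.~3). To return from $\varphi$ to $V$,
we realize $\varphi$ as the only residue of a 4-fold Pfister form on
$\PP^4$, and finish with an incidence argument of the kind used by
Colliot-Th\'el\`ene--Levine \cite{CTL} for their version of the
Amer--Brumer theorem (Sect.~4).

The twisted Pfaffian construction has been used in equivariant geometry
by Tschinkel--Zhang \cite{TZ}. Voisin raised the problem of universal
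cycles on cubic threefolds in \cite{V1} and related it in \cite{V3} to
zero-cycles on Severi--Brauer varieties. Our criterion identifies this
problem with the existence of a multisection of odd degree of the
family of varieties $V_{14}$ over a fiber of the period map
(Corollary \ref{universal}).

In conclusion, we prove weak approximation for zero-cycles on every
$V_{14}$ over a number field (Theorem \ref{WA}). This falls short of
the full local-global conjecture for zero-cycles: the Hasse principle
for points of odd degree is only reduced here to a Hasse principle for
$\varphi$. Nor do we decide whether a point of odd degree on $V$ forces
a rational point.

\section{Varieties $V_3$ and $V_{14}$ over a nonclosed field}

All fields have characteristic 0. For a variety $Y$ over $k$, we write
$\bar Y=Y_\kb$. By a $V_{14}$ over $k$ we mean a smooth projective
threefold $V$ such that $\Pic\bar V$ is generated by the ample class
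$H=-K_V$ and $H^3=14$.

Suppose first that $k=\kb$. Let $E$ be a vector space of dimension 6
and $A\subset\wedge^2E^\dual$ a 5-dimensional space of skew forms. Put
\begin{equation}\label{VX}
V=G(2,E)\cap\PP(A^\perp),\qquad
X=\{x\in\PP(A)\mid \operatorname{Pf}(x)=0\}.
\end{equation}
We denote by $h$ the hyperplane class of $\PP(A)$ and by
$E_v\subset E$ the 2-dimensional subspace represented by $v\in V$. The
following statement collects the known results that we need.

\begin{theorem}\label{known}
Let $k$ be algebraically closed.

(i) Every $V_{14}$ is of the form (\ref{VX}), and every isomorphism of
two such varieties is induced by a unique isomorphism of their spaces
$\PP(E)$. A $V_{14}$ contains no planes; its lines are parametrized by
a curve and its conics by a surface.

(ii) The associated cubic $X$ is smooth and consists of forms of rank
$4$. Their kernels form a subbundle $\KKK\subset E\otimes\OOO_X$ with
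$H^0(\KKK^\dual)=E^\dual$. The bundle $\EEE=\KKK(1)$ is stable,
$c_1(\EEE)=0$ and $c_2(\EEE)\cdot h=2$.

(iii) Fix a smooth cubic threefold $X$. Consider the pairs $(V,\iota)$,
where $V$ is a $V_{14}$ and $\iota$ is an isomorphism of its cubic onto
$X$. Then $(V,\iota)\mapsto c_2(\EEE)$ is a bijection from the
isomorphism classes of such pairs to the classes of degree $2$ in
$\CH^2(X)$ which are not sums of two lines.
\end{theorem}

For (i), see \cite{G} and \cite{KPS}. Assertion (ii) and the bijection
between pairs $(V,\iota)$ and instantons of charge 2 are in
\cite[Sect.~2]{Ku}. The classification of these bundles by $c_2$ is the
result of \cite{MT}, \cite{IM}, \cite{D} in the form given in
\cite[Sect.~6]{B}.

\subsection{Hermitian description}\label{herm}

Let now $V$ be a $V_{14}$ over any $k$. By Theorem \ref{known}, (i),
the Galois action on $\bar V$ extends to $\PP(E)$ and defines a
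Severi--Brauer variety of dimension 5. Let $\alpha\in\Br k$ be its
class. The resulting form of $\PP(\wedge^2E)$ has class $2\alpha$ and
contains the anticanonical space $\PP^9_k$ of $V$, so $2\alpha=0$. The
index of $\alpha$ divides 6 and is a power of 2. Hence $\alpha$ is the
class of a quaternion algebra $D$, possibly split. Let $N$ be its norm
form.

We recall the standard dictionary, see \cite{KMRT}. The twisted
Grassmannian $G\supset V$ is the variety of $D$-lines in $D^3$. Its
hyperplane sections correspond to the hermitian forms on $D^3$ with
respect to the conjugation of $D$, the section defined by a form being
the variety of its isotropic $D$-lines. Thus $A$ descends to a
5-dimensional $k$-space of hermitian forms, which we still denote $A$,
and $V$ is the variety of their common isotropic lines. The Pfaffian
becomes the determinant of hermitian forms, which is $abc$ on the
diagonal form $\qf{a,b,c}$. So $X\subset\PP(A)=\PP^4_k$ is defined over
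$k$. A hermitian form $q=\qf{a_1,\dots,a_r}$ is isotropic if and only
if its trace form $e\mapsto q(e,e)$, the quadratic form
$N\otimes\qf{a_1,\dots,a_r}$, is isotropic. By Springer's theorem, this
property is insensitive to extensions of odd degree. We refer to
\cite{EKM} for this and other facts on quadratic forms.

If $D$ is a division algebra, we fix a quadratic subfield
$k'\subset D$ and an element $j\in D^*$ inducing the conjugation of
$k'$. We can then take for $E$ the $k'$-space $D^3$. The Galois action
on $G_{k'}=G(2,E)$ is induced by the semilinear map $j$. In particular,
the $j$-stable subspaces of $E$ are the $D$-submodules, and so have
even dimension. The bundle $\KKK$ is defined on $X_{k'}$, and $j$
identifies it with its conjugate.

\begin{definition}
The \emph{Abel--Jacobi invariant} of $V$ is the Galois invariant class
$\xi=\xi(V)=c_2(\EEE)\in\CH^2(\bar X)$. A class in $\CH^2(\bar X)$ is
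called \emph{rational} if it lies in the image of $\CH^2(X)$.
\end{definition}

\subsection{First remarks}\label{remarks}

On $\bar V$, the classes $H^2$ and $\sigma_{11}|_V$ are Galois
invariant and have degrees 14 and 5. So there are invariant classes of
curves of every degree, which means that the torsors under the
intermediate Jacobian of $V$ are trivial.

The class $\sigma_{11}|_V$ is defined over any splitting field of $D$.
Intersecting it with $H$ and taking the norm, we see that $V$ has a
zero-cycle of degree $\gcd(14,10)=2$, and one of degree 1 if $D$ is
split. Thus $V$ has a closed point of odd degree if and only if it has
a zero-cycle of degree 1.

Over a splitting field of $D$ of degree at most 2, the cubic $X$ is
Pfaffian, and so has a point by \cite[Theorem 1.4]{AS}. The chord
construction then gives $X(k)\ne\varnothing$. We will not use this
fact.

\section{A quadric bundle over the cubic threefold}

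Let $\bar\QQQ\subset\bar X\times G(4,E)$ be the variety of pairs
$(x,W)$ such that $x$ vanishes on $W$. Such a $W$ contains $\KKK_x$,
and $W/\KKK_x$ is Lagrangian in $E/\KKK_x$. Hence $\bar\QQQ$ is the
Lagrangian Grassmannian of the rank 4 bundle $E/\KKK$, which has a
symplectic form with values in $\OOO_X(1)$. The construction is Galois
equivariant and gives a smooth projective morphism over $k$
$$
p:\QQQ\lra X,
$$
whose geometric fibers are 3-dimensional quadrics.

Let $\LLL$ be the tautological rank 2 bundle with fibers $W/\KKK_x$,
and $\lambda=c_1(\LLL^\dual)$. Then
$\Pic\bar\QQQ=\ZZ h\oplus\ZZ\lambda$. The class $\lambda$ comes from
$\Pic\QQQ$, because $2\lambda$ does, being a norm from $k'$ when $D$ is
not split, and $3\lambda$ differs from $-K_\QQQ$ by a multiple of $h$.
So the generic fiber $Q$ of $p$ is a quadric in $\PP^4_{k(X)}$.

The generic point of $X$ is a hermitian form $\qf{a,b,0}$ with
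$a,b\in k(X)^*$, and $Q$ is the variety of isotropic $D$-lines of
$\qf{a,b}$. Thus $p$ has a rational section if and only if the 3-fold
Pfister form
$$
\varphi=N\otimes\qf{1,ab}
$$
is isotropic, or equivalently hyperbolic, over $k(X)$.

\begin{proposition}\label{square}
The Hilbert square $V^{[2]}$ is birational to $\QQQ$ over $k$.
\end{proposition}

\begin{proof}
Let $v,v'$ be two general geometric points of $V$. They are not joined
by a line of $V$, so $W=E_v+E_{v'}$ has dimension 4. The space
$\wedge^2W\cap A^\perp$ contains $v$ and $v'$. If its dimension were at
least 3, a plane through $v,v'$ in its projectivization would cut the
quadric $G(2,W)$ along a conic of $V$. This is impossible, for the
pairs of points lying on a conic depend on at most 4 parameters. Hence
$\wedge^2W\lra A^\dual$ has rank 4, and $V\cap G(2,W)=\{v,v'\}$.

The transposed map $A\lra\wedge^2W^\dual$ has therefore a
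1-dimensional kernel $x$. The form $x$ is degenerate, since it vanishes
on $W$. We obtain a Galois equivariant rational map
$\{v,v'\}\mapsto(x,W)$. It is generically injective, and both varieties
are geometrically irreducible of dimension 6.
\end{proof}

\begin{lemma}\label{chern}
In $\CH^2(\bar\QQQ)$, we have
$p^*\xi=\lambda^2+\lambda h+2h^2-2c_2(\LLL)$.
\end{lemma}

\begin{proof}
We have $c_1(\KKK)=-2h$ and $c_2(\KKK)=\xi+h^2$, so that
$c_2(E/\KKK)=3h^2-\xi$. On the other hand, the exact sequence
$$
0\lra\LLL\lra p^*(E/\KKK)\lra\LLL^\dual(h)\lra0
$$
gives
\begin{align*}
p^*c_2(E/\KKK)
&=c_2(\LLL)-\lambda(\lambda+2h)+\bigl(c_2(\LLL)+\lambda h+h^2\bigr)\\
&=2c_2(\LLL)-\lambda^2-\lambda h+h^2.\qedhere
\end{align*}
\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{main}
Let $V$ be a $V_{14}$ over a field $k$ of characteristic $0$. The
following assertions are equivalent:

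(i) $V$ has a closed point of odd degree.

(ii) The Abel--Jacobi invariant $\xi(V)$ is rational.

(iii) The form $\varphi$ is hyperbolic over $k(X)$, that is,
$p:\QQQ\lra X$ has a rational section.

(iv) The generic hermitian form of $A$ is isotropic over $k(\PP(A))$.
\end{theorem}

A smooth quadric with a rational point is rational, so Proposition
\ref{square} gives at once:

\begin{corollary}
If $V$ has a point of odd degree, then $V^{[2]}$ is birational to
$X\times\PP^3$ over $k$.
\end{corollary}

If $D$ is split, all four assertions are true: (i) by \ref{remarks},
(ii) because $\EEE$ is defined over $k$, and (iii), (iv) because $N$ is
hyperbolic. So in Sections 3 and 4 we assume that $D$ is a division
algebra. It remains one over any extension of odd degree. It also
remains one over $k(X)$, since $X$ has a zero-cycle of degree 3.

\section{Descent of $\xi$ and sections of the quadric bundle}

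Let $\pi:\QQQ_{k'}\lra\QQQ$ be the projection. Put
\begin{equation}\label{zeta}
\zeta=\lambda^2+\lambda h+2h^2-\pi_*c_2(\LLL)\in\CH^2(\QQQ).
\end{equation}
The bundle $\LLL$ on $\QQQ_{k'}$ is isomorphic to its conjugate. Hence
$\pi_*c_2(\LLL)$ becomes $2c_2(\LLL)$ over $k'$, and by Lemma
\ref{chern}, the image of $\zeta$ in $\CH^2(\bar\QQQ)$ is $p^*\xi$.

\begin{lemma}\label{torsion}
If the restriction of $\zeta$ to the generic fiber $Q$ is zero in
$\CH^2(Q)$, then $Q$ has a rational point.
\end{lemma}

This is a fact on the torsion of $\CH^2$ of a quadric, see \cite{Ka}.
We give the short proof in our case.

\begin{proof}
Let $K=k(X)$, $K'=k'(X)$, and assume that $Q(K)=\varnothing$. On the
Lagrangian Grassmannian $Q_{K'}$, a nonzero section of $\LLL^\dual$
vanishes along a line $m$. This line is disjoint from its conjugate,
as otherwise their intersection would contain a $K$-point. So
$\pi_*c_2(\LLL)|_Q$ is the class of a curve $C_1\simeq\PP^1_{K'}$. The
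class $\lambda^2|_Q$ is that of a smooth conic $C_2$, and $h|_Q=0$.

By assumption, $C_1$ and $C_2$ are rationally equivalent. Therefore
$[\OOO_{C_1}]-[\OOO_{C_2}]$ lies in the subgroup of $K_0(Q)$ generated
by the closed points \cite[Example 15.1.5]{Fu}. Its Euler
characteristic over $K$ is $2-1=1$. Thus $Q$ has a closed point of odd
degree, which contradicts Springer's theorem.
\end{proof}

\begin{lemma}\label{line}
If $X$ contains a line $l$ defined over $k$, then
$\QQQ(k)\ne\varnothing$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the spaces $\KKK_x$ for all geometric points
$x\in l$. If $x\ne x'$, then $\KKK_x$ and $\KKK_{x'}$ are orthogonal
for both $x$ and $x'$, hence for all the forms of $l$. By continuity,
this is also true when $x=x'$. So all the forms of $l$ vanish on $W$,
and $\dim W\le4$, because they have rank 4. We have $\dim W>2$, since
$\KKK|_l$ has degree $-2$. Finally, $W$ is defined over $k'$ and
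$j$-stable, so its dimension is even. Hence $\dim W=4$, and
$(x,W)\in\QQQ(k)$ for every $x\in l(k)$.
\end{proof}

We will use the following consequence of the results of
Colliot-Th\'el\`ene--Raskind \cite{CTR}; see also \cite{CT}.

\begin{theorem}\label{inj}
Let $Y$ be a smooth projective variety with $Y(k)\ne\varnothing$, such
that $\bar Y$ is rationally connected and $\Br\bar Y=0$. Then the
kernel of $\CH^2(Y)\lra\CH^2(\bar Y)$ embeds into
$H^1(k,\Pic\bar Y\otimes\kb^*)$. In particular, it is zero if the
Galois action on $\Pic\bar Y$ is trivial.
\end{theorem}

\begin{proposition}\label{ii-iii}
The assertions (ii) and (iii) of Theorem \ref{main} are equivalent.
\end{proposition}

\begin{proof}
Assume (iii). Resolving a rational section, we get a birational
morphism $\rho:\tilde X\lra X$ from a smooth projective variety and a
morphism $s:\tilde X\lra\QQQ$ with $ps=\rho$. The class
$\rho_*s^*\zeta\in\CH^2(X)$ becomes $\rho_*\rho^*\xi=\xi$ over $\kb$.

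Conversely, let $\xi$ be the image of $\xi_0\in\CH^2(X)$. By Springer's
theorem, it suffices to prove (iii) after an extension of $k$ of odd
degree. The Galois group has an orbit of odd length on the 27 lines of
a smooth hyperplane section of $X$. So we may assume that $X$ contains
a line, and then $\QQQ(k)\ne\varnothing$ by Lemma \ref{line}. The
variety $\bar\QQQ$ is birational to $\bar X\times\PP^3$, hence is
rationally connected with trivial Brauer group. The Galois action on
$\Pic\bar\QQQ$ is trivial. The class $\zeta-p^*\xi_0$ vanishes over
$\kb$, so it is zero by Theorem \ref{inj}. Therefore $\zeta|_Q=0$, and
Lemma \ref{torsion} applies.
\end{proof}

\section{The generic hermitian form}

Let $F=k(\PP(A))$, and let $q$ be the generic hermitian form of $A$. It
is defined over $F$ up to a scalar. Write $q\simeq\qf{a,b,c}$. Its trace
form, of dimension 12, is similar to a subform of the 4-fold Pfister
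form
\begin{equation}\label{psi}
\psi=N\otimes\qf{1,ab,ac,bc},
\end{equation}
of dimension 16. It is thus a Pfister neighbor of $\psi$. Hence $\psi$
depends only on the similarity class of $q$, and $q$ is isotropic if
and only if $\psi$ is hyperbolic.

\begin{lemma}\label{iii-iv}
If $\varphi$ is hyperbolic, then so is $\psi$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of a point of $\PP(A)$. A trivialization of
$\OOO(1)$ turns $q$ into a hermitian form on $(D\otimes R)^3$. A
hermitian form over $D\otimes R$ with nonzero reduction takes a unit
value, and the line spanned by the corresponding vector splits off.
Hence $q$ is diagonalizable over $R$ with unit entries if the point is
not in $X$. In particular, the second residue of the Witt class
$\psi\in W(F)$ is zero along every prime divisor other than $X$.

At the generic point of $X$, the reduction of $q$ has rank 2 and its
determinant is a uniformizer. So $q\simeq\qf{a,b,t}$ over $R$, where
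$a,b$ are units and $t$ is a uniformizer. Then
$$
\psi\simeq\bigl(N\otimes\qf{1,ab}\bigr)\perp
at\bigl(N\otimes\qf{1,ab}\bigr),
$$
and the second residue of $\psi$ along $X$ is similar to $\varphi$. It
is zero by assumption. A Witt class which is unramified on a projective
space is constant \cite[Sect.~27]{GMS}, so $\psi$ comes from some
$\psi_0\in W(k)$.

It remains to evaluate $\psi$ at one point. Choose a nonzero vector
$e\in D^3$. The forms of $A$ for which $e$ is isotropic include a
hyperplane of $\PP(A)$. This hyperplane is not contained in $X$, so it
has a $k$-point $q_0\notin X$. Over the local ring of $q_0$, we have
$q\simeq\qf{a,b,c}$ with unit entries. Hence $\psi_0$ is the class of
the reduction of (\ref{psi}) at $q_0$. This reduction is hyperbolic,
because $q_0$ is isotropic. So $\psi=0$ in $W(F)$.
\end{proof}

\begin{lemma}\label{even}
Every $1$-cycle on the twisted Grassmannian $G$ has even degree.
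\end{lemma}

\begin{proof}
The hermitian form $\qf{1,s,t}$ over $k(s,t)$ is anisotropic, since $N$
is. It stays anisotropic over extensions of odd degree. So it defines a
hyperplane section of $G_{k(s,t)}$ without closed points of odd degree.
The degree of a 1-cycle is the degree of its intersection with this
divisor.
\end{proof}

\begin{lemma}\label{iv-i}
If $q$ is isotropic, then $V$ has a closed point of odd degree.
\end{lemma}

\begin{proof}
Let $\HHH\subset G\times\PP(A)$ be the universal hyperplane section; it
is a divisor of class $H+h$. An isotropic line of $q$ is a rational
section of $\HHH\lra\PP(A)$. Its closure is a 4-cycle $Z$ on $\HHH$
with $\deg(h^4\cdot Z)=1$.

The divisor $\HHH$ contains $V\times\PP(A)$, and the complement is the
projectivization of the rank 4 bundle
$\ker(A\otimes\OOO\lra\OOO(H))$ on $G\setminus V$. By the localization
sequence and the projective bundle formula, $\CH_4(\HHH)$ is generated
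by the classes of the following two types:

(a) $\gamma\times\PP^i$, where $\gamma\in\CH_{4-i}(V)$ and
$1\le i\le4$;

(b) $h^i\cdot(\gamma\times\PP(A))|_\HHH$, where
$\gamma\in\CH_{i+1}(G)$ and $0\le i\le3$.

Let us intersect them with $h^4$. A class of type (a) gives 0 unless
$i=4$, and then it gives the degree of the zero-cycle $\gamma$ on $V$.
A class of type (b) gives 0 unless $i=0$, and then it gives
$\deg(H\cdot\gamma)$, which is even by Lemma \ref{even}. Since
$\deg(h^4\cdot Z)$ is odd, $V$ has a zero-cycle of odd degree.
\end{proof}

\section{Zero-cycles and periods of varieties $V_{14}$}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $D$ is a division algebra. Proposition \ref{ii-iii}
gives (ii)$\Leftrightarrow$(iii), and Lemmas \ref{iii-iv} and
\ref{iv-i} give (iii)$\Rightarrow$(iv)$\Rightarrow$(i). It remains to
prove (i)$\Rightarrow$(iii). By Springer's theorem, we may assume that
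$V$ has a $k$-point. This point is a $D$-line which is isotropic for
all the forms of $A$, and in particular for the generic point
$\qf{a,b,0}$ of $X$. It is not the radical of this form, because
$\KKK$ is not a constant subbundle. So it gives a nonzero isotropic
vector of $\qf{a,b}$, and $\varphi$ is hyperbolic.
\end{proof}

\subsection{Fibers of the period map}

We can now describe all the varieties $V_{14}$ over $k$ with a given
cubic, together with the degrees of their zero-cycles.

\begin{theorem}\label{periods}
Let $X$ be a smooth cubic threefold over $k$. The map
$(V,\iota)\mapsto\xi(V)$ is a bijection from the isomorphism classes of
pairs $(V,\iota)$ over $k$ to the Galois invariant classes of degree
$2$ in $\CH^2(\bar X)$ which are not sums of two lines. The degrees of
the zero-cycles on $V$ form the group $\ZZ$ if $\xi(V)$ is rational,
and $2\ZZ$ otherwise.
\end{theorem}

\begin{proof}
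A pair $(V,\iota)$ over $\kb$ has no nontrivial automorphisms. Indeed,
an automorphism is induced by some $g\in GL(E)$ preserving every
$\KKK_x$. It acts by a scalar on the stable bundle $\KKK$, hence also
on $H^0(\KKK^\dual)=E^\dual$. By Galois descent, the pairs over $k$
thus correspond bijectively to the Galois invariant isomorphism classes
of pairs over $\kb$. The first assertion now follows from Theorem
\ref{known}, (iii), and the second from Theorem \ref{main} and
\ref{remarks}.
\end{proof}

\begin{example}
Both cases can occur for the same cubic. Let $k=\RR$, let $D$ be the
algebra of Hamilton quaternions, and let $A$ be general among the
spaces containing a positive definite form. Then $V(\RR)=\varnothing$,
so $\xi(V)$ is not the class of a real cycle. The cubic $X$ contains a
real line $l$. The classes $2l+\gamma+\bar\gamma$ with $\deg\gamma=0$
are rational and Zariski dense in the 5-dimensional variety of classes
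of degree 2. Hence one of them is not a sum of two lines, and it
defines a real $V_{14}$ with the same cubic $X$ and with a real point.
\end{example}

Let $X$ be a smooth complex cubic threefold and $J$ its intermediate
Jacobian. Recall from \cite{V1} that a \emph{universal cycle} is a
class in $\CH^2(J\times X)$ whose fibers have degree 0 and whose
Abel--Jacobi map $J\lra J$ is the identity. For every algebraically
closed field $\Omega\supset\CC$, the Abel--Jacobi map identifies the
classes of degree 0 in $\CH^2(X_\Omega)$ with $J(\Omega)$. We use the
translation by twice a line of $X$ to do the same for the classes of
degree 2. By Theorem \ref{periods}, the generic point of $J$ then
defines a variety $V_\eta$ over $\CC(J)$. It is the generic $V_{14}$
associated to $X$.

\begin{corollary}\label{universal}
The following are equivalent for a smooth complex cubic threefold $X$:

(i) $X$ has a universal cycle.

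(ii) For every field $K\supset\CC$, every $V_{14}$ over $K$ associated
to $X_K$ has a point of odd degree.

(iii) $V_\eta$ has a point of odd degree.
\end{corollary}

\begin{proof}
The pullback of a universal cycle by a point of $J(K)$ is a cycle on
$X_K$ representing this point. So (i) implies (ii) by Theorem
\ref{main}, and (iii) is a special case of (ii). If (iii) holds, then
the generic point of $J$ is represented by a cycle on $X_{\CC(J)}$. The
closure of this cycle in $J\times X$ is a universal cycle.
\end{proof}

By \cite{V1}, \cite{V2}, condition (i) is satisfied when the minimal
curve class of $J$ is algebraic. This happens on a nonempty countable
union of subvarieties of codimension at most 3 in the moduli space of
cubics.

\subsection{Number fields}\label{E}

Let $k$ be a number field and $Y$ a smooth projective geometrically
rationally connected variety over $k$. We denote by $A_0(Y)$ the group
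of zero-cycle classes of degree 0. Conjecture (E) of
Colliot-Th\'el\`ene--Sansuc and Kato--Saito (see \cite{HW}) asserts in
particular the following: if a family of classes
$w_v\in\CH_0(Y_{k_v})$ is orthogonal to $\Br Y$, then for every $n$
there is a class in $\CH_0(Y)$ which agrees with $w_v$ modulo $n$ at
the finite places, and modulo norms from $\CC$ at the infinite ones.
Conjecture (E) is a birational invariant and holds for quadrics. By
Harpaz--Wittenberg \cite[Corollary 8.4]{HW}, it holds for the total
space of a fibration over a conic or over a projective space, provided
that the fibers over the closed points of a dense open set are
geometrically rationally connected and satisfy (E).

\begin{lemma}\label{WAQ}
For every finite set $S$ of places of $k$, the map
$A_0(\QQQ)\lra\prod_{v\in S}A_0(\QQQ_{k_v})$ is surjective.
\end{lemma}

\begin{proof}
The Fano surface of lines of $X$ has a zero-cycle of degree 27. Over a
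splitting field of $D$ of degree at most 2, the incidence divisor of
$c_2(\EEE)$ on this surface has self-intersection 20, because the
incidence divisor of a line has self-intersection 5 \cite{CG}. As
$\gcd(27,40)=1$, the cubic $X$ acquires lines over finite extensions of
$k$ whose degrees have no common divisor. By restriction and norm, it
suffices to prove the lemma over each one of them. So we assume that
$X$ contains a line.

The projection from this line makes a birational model of $\QQQ$ into a
fibration over $\PP^2$, whose general fiber is a quadric bundle over a
conic. Applying the result of \cite{HW} twice, we see that $\QQQ$
satisfies (E). The group $\Br\QQQ$ consists of constant classes, since
$\Br\bar\QQQ=0$ and $H^1(k,\Pic\bar\QQQ)=0$.

Let $w_v\in A_0(\QQQ_{k_v})$ for $v\in S$, and put $w_v=0$ for
$v\notin S$. This family is orthogonal to $\Br\QQQ$. By rational
connectedness, there is an even integer $e>0$ which kills $A_0(\QQQ_K)$
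for all fields $K\supset k$. Choose a closed point $P\in\QQQ$ and apply
(E) with $n=e\deg P$. We get a class $w$ whose degree is divisible by
$n$. Subtracting a multiple of $eP$, we may assume that $\deg w=0$. At
a finite place, $w-w_v$ is then $e$ times a class of degree 0, so it
vanishes. At an infinite place, it is the norm of an element of
$A_0(\QQQ_\CC)=0$.
\end{proof}

\begin{lemma}\label{onto}
For every field $K\supset k$, the map
$\tau:\CH_0(V^{[2]}_K)\lra\CH_0(V_K)$ defined by the universal
subscheme has as image the group of classes of even degree.
\end{lemma}

\begin{proof}
The map $\tau$ doubles the degree and commutes with norms. The
nonreduced subschemes show that its image contains $2\CH_0(V_K)$. So it
is enough to show that a zero-cycle $z$ of even degree lies in the
image after an extension $L/K$ of odd degree. Take for $L$ the fixed
field of a Sylow 2-subgroup in a finite Galois extension splitting the
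support of $z$. Then every closed point in the support of $z_L$ is
either rational, or has a residue field which is quadratic over a
subfield $L_0\supset L$. A point of the second kind is the image under
$\tau$ of an $L_0$-point of $V^{[2]}$. The rational points contribute a
cycle of even degree, which is a combination of pairs of rational
points.
\end{proof}

\begin{theorem}\label{WA}
Let $V$ be a $V_{14}$ over a number field $k$, and $S$ a finite set of
places. Let $z_v\in\CH_0(V_{k_v})$, $v\in S$, be classes of the same
degree $d$. Assume that $d$ is even, or that $\xi(V)$ is rational. Then
there is a class $z\in\CH_0(V)$ of degree $d$ whose image in
$\CH_0(V_{k_v})$ is $z_v$ for every $v\in S$.
\end{theorem}

\begin{proof}
By Theorem \ref{periods}, $V$ has a zero-cycle of degree $d$.
Subtracting it, we may assume that $d=0$. By Lemma \ref{onto}, we can
write $z_v=\tau(w_v)$ with $w_v\in A_0(V^{[2]}_{k_v})$. Proposition
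\ref{square} identifies the groups $A_0$ of $V^{[2]}$ and of $\QQQ$
over every extension of $k$, compatibly with base change. By Lemma
\ref{WAQ}, the classes $w_v$ come from a global class $w$, and we take
$z=\tau(w)$.
\end{proof}

Since $\Br V$ consists of constant classes, what remains of the
local-global conjecture for $V$ is the Hasse principle for points of
odd degree. By Theorem \ref{main}, it is equivalent to the following
statement, which we leave open: if $\varphi$ is hyperbolic over
$k_v(X)$ for every place $v$, then it is hyperbolic over $k(X)$.

\end{document}
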